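# When dynamical orthogonality reveals criticality in the Lipkin-Meshkov-Glick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact zeros of the time-dependent fidelity after a sudden quench from the paramagnetic ground state of the Lipkin-Meshkov-Glick model with $N$ spins. Numerical work has suggested that the largest final field $h_0$ at which the state becomes orthogonal to the initial one tends to the critical field $h=1$. We prove that this holds if and only if the observation time $T$ satisfies $\ln N\ll T\ll N$. In particular, it fails for every fixed $T$. In the ferromagnetic phase we obtain the orthogonality time in terms of the Lambert function. We also show that zeros enter the paramagnetic phase at a sharp time proportional to $N^{1/5}$, at a distance proportional to $N^{-2/5}$ from the critical point. Thereafter $h_0-1$ grows in steps and approaches a $\sqrt{T/N}$ law.

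## I. Introduction

A quantum phase transition (QPT) is a property of ground states, but it can leave marks on the dynamics after a quench. One of the sharpest is dynamical orthogonality, meaning that the overlap between the evolved and initial states vanishes.

Campbell [1] examined this for the Lipkin-Meshkov-Glick (LMG) model [2]. Starting in the paramagnetic phase, with $N\le400$ and $t<10$, he found numerically that the fidelity reaches zero only if the quench crosses the QPT. A finite-size fit of the threshold field then gave the critical point, and orthogonality was proposed as a witness of the transition.

Much is now known about this fidelity. Its Gaussian limit $N\to\infty$ and the near-critical scaling of its minimum are given in Refs. [3,4]. Exact zeros at finite size have been located in free-fermion chains [5]. In the fully connected model, cusps of the return rate also occur for quenches within the ferromagnetic phase [6]. Novotný et al. [7] recently approximated the complex-time zeros from the energy distribution, and explained how dephasing delays their approach to the real axis. Their method captures the large-scale distribution of zeros rather than individual real ones. To our knowledge, the existence and position of the zeros behind the witness of Ref. [1] have not been established.

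Here we determine exactly when the witness works. The threshold converges to the critical field if and only if $\ln N\ll T\ll N$, and we obtain its finite-size scaling on both sides of the transition. The exponents are not the equilibrium ones.

On the ferromagnetic side we build on known ideas. A wave packet at a hyperbolic point becomes a WKB state on the unstable manifold [8,9] and revives after a logarithmic time [10,11]. Such returns are described by homoclinic contributions, with a $\mathrm K_0$ profile familiar from the theory of scars [12]. To find zeros we must control the amplitude before the revival, where it is only about $N^{-1/2}$.

Section II defines the problem and reduces it to a differential operator. Section III locates the zeros in each phase, Sec. IV derives the threshold, and Sec. V concludes. Two proofs are given in the appendices.

## II. The Model and Figures of Merit

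As in the main text of Ref. [1], we take zero anisotropy and work in the sector of spin $N/2$, with

$$H(h)=-\frac2N S_x^2-2hS_z+h(N+1)+\frac1{4N}. \tag{1}$$

The additive constant does not affect the fidelity. The initial state $|\psi_0\rangle$ is the ground state at a fixed field $h_i>1$, and the final field is $h\in[\frac12,h_i]$. The overlap is

$$\mathcal O(t)=\langle\psi_0|e^{-iH(h)t}|\psi_0\rangle ,$$

and the fidelity is $|\mathcal O|^2$. Our figure of merit is the threshold

$$h_0(N,T)=\max\{h\in[\tfrac12,h_i]:\ \mathcal O(t)=0\text{ for some }0\le t\le T\}. \tag{2}$$

When it exists, it is nondecreasing in $T$.

All limits are taken as $N\to\infty$. We write $u\simeq v$ if $u/v\to1$, $u\ll v$ if $u/v\to0$, and $u\asymp v$ if $u/v$ is bounded above and below by positive constants. Constants may depend on $h_i$.

Identify the state with $S_z=N/2-n$ with the $n$th Hermite function, as in the Holstein-Primakoff representation. With $[x,p]=i$, define

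$$H_2=hp^2+(h-1)x^2,\qquad H_{\rm eff}=H_2+\frac{x^4+px^2p-2x^2}{2N}, \tag{3}$$

$$\varphi(x)=(A/\pi)^{1/4}e^{-Ax^2/2},\qquad A=\sqrt{1-1/h_i}.$$

We use the Friedrichs extension of $H_{\rm eff}$. The following estimate, proved in Appendix A, remains useful after the state has spread to macroscopic size.

**Lemma 1.** Uniformly in $h\in[\frac12,h_i]$ and $t\ge0$,

$$\mathcal O(t)=\langle\varphi|e^{-iH_{\rm eff}t}|\varphi\rangle+O\big((1+t)/N\big).$$

We repeatedly use Duhamel's inequality: a trial state $\Psi(t)$ differs in norm from $e^{-iHt}\Psi(0)$ by at most $\int_0^t\|(i\partial_{t'}-H)\Psi\|\,dt'$.

Put $\omega=2\sqrt{h(h-1)}$, which is imaginary for $h<1$, and $\sigma(t)=2h\sin(\omega t)/\omega$. Under $H_2$,

$$x(t)=x\cos\omega t+\sigma p,\qquad p(t)=p\cos\omega t-\tfrac{h-1}{h}\sigma x. \tag{4}$$

The overlap under $H_2$ is the standard Gaussian one [3,4],

$$\mathcal O_G=D^{-1/2},\qquad D=\cos\omega t+\frac{i\sigma}2\Big(A+\frac{h-1}{hA}\Big), \tag{5}$$

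which never vanishes.

**Lemma 2.** Fix $C$. If $h\le1$, $|\omega|t\le C$ and $t\le CN^{1/6}$, then $\mathcal O(t)\ne0$ for large $N$.

*Proof.* The coefficients in Eq. (4) are $O(1+t)$. Duhamel's inequality and Lemma 1 give $\mathcal O-\mathcal O_G=O((1+t)^5/N)$. This is much smaller than $|\mathcal O_G|\ge c(1+t)^{-1/2}$. ∎

## III. Quench Dynamics Near the Quantum Critical Point

### A. From the Paramagnetic to the Ferromagnetic Phase

For $h<1$ the initial state sits on the saddle of a double well. Part of it stays there, while the rest travels around the separatrix and returns. Zeros arise when these two contributions cancel.

Let $\frac12\le h\le1-N^{-2\eta}$, where $0<\eta\le1/20$ is a small constant fixed in Appendix B. Define

$$\mu=1-h+\frac1N,\qquad g=\frac\mu h,\qquad \lambda=2\sqrt{h\mu},$$

$$a=\frac A{\sqrt g},\qquad \hbar=\frac1{N\mu\sqrt g},\qquad q_0^2=\frac8{1+g}.$$

Here $\lambda$ is the instability rate, $a$ measures the initial squeezing, and $\hbar$ is an effective Planck constant. We also need

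$$\Lambda=\frac{4q_0^2a}{\hbar(1+a^2)}\simeq\frac{32NAh(1-h)^2}{1-h+hA^2},\qquad \mathcal S=2N\Big[(h+\mu)\arctan\sqrt g-\sqrt{h\mu}\Big]. \tag{6}$$

Let $W$ denote the value of the Lambert function at $2\Lambda$, so that $We^W=2\Lambda$ and $W\simeq\ln(N\mu^2)$. Finally, with $\theta=\lambda t/2$, put

$$d=\cosh\theta+ia\sinh\theta,\qquad \beta=\frac{(ia-1)e^{-\theta}}d,\qquad Z=-\frac{iq_0^2\beta}\hbar. \tag{7}$$

**Proposition 1.** There is a constant $C_0\ge2$ such that, uniformly for $C_0\le\lambda t\le W+1$,

$$\mathcal O=\mathcal O_\lambda\,(1+R)+O(N^{-3/4}), \tag{8}$$

where

$$\mathcal O_\lambda=\Big[\cosh\lambda t+\frac i2\Big(a-\frac1a\Big)\sinh\lambda t\Big]^{-1/2},\qquad R=-2iq_0\sqrt{\frac{-i(1+\beta)}{\pi\hbar}}\;e^{i\mathcal S}\,\mathrm K_0(Z),$$

and $\mathrm K_0$ is the modified Bessel function.

The proof is in Appendix B. The formula determines when orthogonality first becomes possible.

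**Theorem 1.** Fix $0<\epsilon<1$. For large $N$ and $\frac12\le h\le1-N^{-2\eta}$, there is no zero of $\mathcal O$ with $\lambda t\le W-\epsilon$. Every interval of such fields of length $N^{-1/2}$ contains a field at which $\mathcal O$ has an exact zero with $|\lambda t-W|\le\epsilon$.

Thus the orthogonality time is

$$t_\perp(h)=W/\lambda\simeq\ln(N\mu^2)/\lambda. \tag{9}$$

*Proof.* Lemma 2 covers $\lambda t\le C_0$. In the range of Eq. (8) we have $|\mathcal O_\lambda|\ge ca^{-1/2}e^{-\lambda t/2}\ge cN^{-(1+\eta)/2}$. Hence

$$\mathcal O/\mathcal O_\lambda=1+R+E,$$

with $E$ continuous and uniformly $o(1)$.

Let $X=\operatorname{Re}Z$. Since $\operatorname{Im}\beta=a/|d|^2$ and $|d|^2=1+(1+a^2)\sinh^2\theta$, the function $X$ decreases with time, and

$$X=\Lambda e^{-\lambda t}\big[1+O(e^{-\lambda t})\big],\qquad |Z|\asymp aX. \tag{10}$$

At $\lambda t=W+1$ we have $X\simeq W/2e$, so $X\ge\frac18\ln N$ throughout. The expansion $\mathrm K_0(Z)\simeq\sqrt{\pi/2Z}\,e^{-Z}$ then gives

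$$|R|^2\asymp(\Lambda/X)\,e^{-2X}.$$

At $\lambda t=W+\varsigma$ with $|\varsigma|\le1$, this becomes $|R|^2\asymp\exp[W(1-e^{-\varsigma})]$. Therefore $R\to0$ at $\varsigma=-\epsilon$ and, by monotonicity of $X$, at all earlier times. This proves the first claim. It also shows that $|R|\to\infty$ at $\varsigma=\epsilon$.

Now consider the rectangle in which $|\varsigma|\le\epsilon$ and $h$ ranges over the given interval. There $\arg R=\mathcal S+O(N^\eta\ln N)$. Since $d\mathcal S/dh=-2N\sqrt g$, the phase $\mathcal S$ changes by at least $cN^{1/2-\eta}$ across the interval.

For a suitable integer $k$, the continuous function

$$\ln R-\ln(1+E)-(2k+1)\pi i$$

therefore has real part of opposite signs on one pair of opposite sides, and imaginary part of opposite signs on the other pair. By the Poincaré-Miranda theorem it vanishes at some point of the rectangle. At that point $\mathcal O=0$. ∎

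### B. Within the Paramagnetic Phase

For $h\ge1$ there is no separatrix. Near the critical point, however, the state stretches so far during each oscillation that the quartic term matters when it refocuses. Define

$$\Phi(t)=\frac1{2N}\int_0^t\sigma(t')^4dt',\qquad B=\frac{D}{A\cos\omega t+i\sigma(h-1)/h},$$

$$I(B,\Phi)=\sqrt{\frac B\pi}\int_{-\infty}^\infty e^{-Bp^2-i\Phi p^4}dp .$$

**Proposition 2.** We have $\operatorname{Re}B>1/2A$. Along any sequence with $h\ge1$, $t\ll N$ and $\Phi$ bounded,

$$\mathcal O/\mathcal O_G-I(B,\Phi)\to0 .$$

*Proof.* Let $\ell=1+\min(t,1/\omega)$, so that $|\sigma|\le C\ell$ and $\Phi\asymp t(\ell-1)^4/N$.

By Eq. (4), the perturbation $H_{\rm eff}-H_2$ in the interaction picture equals $\sigma^4p^4/2N$ plus a polynomial in $x,p$ of degree at most four, with coefficients $O(\ell^3/N)$. For bounded $\Phi$, the functions $e^{-i\Phi p^4}\varphi$ form a bounded subset of Schwartz space. The trial state

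$$e^{-iH_2t}e^{-i\Phi(t)p^4}\varphi$$

therefore has norm error $O(t\ell^3/N)$.

In the momentum representation, $e^{-iH_2t}\varphi$ is proportional to $e^{-bp^2/2}$, where

$$b=\frac{\cos\omega t+iA\sigma}{A\cos\omega t+i\sigma(h-1)/h},\qquad \operatorname{Re}b>0,\qquad B=\frac{b+1/A}2 .$$

By time reversal and parity, the overlap of the trial state with $\varphi$ is $\mathcal O_GI(B,\Phi)$.

Since $|\mathcal O_G|\ge c\ell^{-1/2}$, the relative error, including that of Lemma 1, is $O((1+t)\ell^{7/2}/N)$. If $\ell$ stays bounded, this tends to zero because $t\ll N$. If $\ell\to\infty$, it is $O(\Phi\ell^{-1/2})$ and again tends to zero. ∎

The zeros are thus governed by the Pearcey-type integral

$$P(U,r)=\int_{-\infty}^\infty e^{-(1+iU)z^2-irz^4}dz,\qquad U\in\mathbb R,\ r>0 .$$

**Lemma 3.** For $\operatorname{Re}B\ge1/2A$ and bounded $\Phi$, we have $I\to1$ uniformly as $|B|\to\infty$ or $\Phi\to0$. The function $P$ has zeros, each isolated and of nonzero winding number. Among them there is a smallest value $r_*>0$ of $r$.

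*Proof.* Put $B'=B-1/4A$ and $G(p)=e^{-p^2/4A-i\Phi p^4}$. Parseval's identity gives

$$I=\sqrt{B/B'}\int e^{-k^2/4B'}\hat G(k)\frac{dk}{2\pi}=1+O(1/|B|),$$

because $|e^{-k^2/4B'}-1|\le k^2/4|B'|$ and $G$ is bounded in Schwartz space. For bounded $B$, the limit $\Phi\to0$ follows by dominated convergence.

Next, $P=(ir)^{-1/4}J(\zeta)$ with $\zeta=(1+iU)/\sqrt{ir}$. Here $J$ is the entire function [13]

$$J(\zeta)=\int_{-\infty}^\infty e^{-\zeta z^2-z^4}dz=\tfrac12\sqrt\zeta\,e^{\zeta^2/8}\,\mathrm K_{1/4}(\zeta^2/8).$$

The map $(U,r)\mapsto\zeta$ is a homeomorphism onto the sector $-3\pi/4<\arg\zeta<\pi/4$. Zeros of $P$ are therefore isolated and have nonzero winding number.

To see that they exist, use $\mathrm K_{1/4}(z)=\sqrt2\,\mathrm K_{1/4}(ze^{i\pi})-\mathrm K_{1/4}(ze^{2i\pi})$. Near $\arg z=-3\pi/2$ this gives

$$\mathrm K_{1/4}(z)=\sqrt{\pi/2z}\,\Big[e^{-z}\big(1+O(1/z)\big)-i\sqrt2\,e^{z}\big(1+O(1/z)\big)\Big].$$

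By Rouché's theorem there are zeros at $z=-\frac14\ln2+i\pi(k-\frac14)+o(1)$ for large $k$. They have $\arg z>-3\pi/2$, so they lie in the sector.

By the first assertion, the zeros with $r$ below any given bound lie in a compact subset of the sector. They are finite in number, so $r_*$ exists. ∎

The universal constant $r_*$ sets the time scale

$$t_*=\pi\Big(\frac{r_*N}{3\pi A^2}\Big)^{1/5}. \tag{11}$$

**Theorem 2.**

(i) For every sequence of integers $1\le m\ll N$, there are exact zeros of $\mathcal O$ with $h>1$ and

$$t\simeq t_*m^{4/5},\qquad \omega\simeq\pi m^{1/5}/t_* .$$

(ii) For every sequence of zeros with $h\ge1$, $t\ll N$ and $\Phi$ bounded, there are integers $m\ge1$ such that

$$t\ge(1-o(1))\,t_*m^{4/5},\qquad \omega\le(1+o(1))\,\pi m^{1/5}/t_* .$$

*Proof.* Suppose that $\omega\to0$ and $t=m\pi/\omega+U/A$, with $m\ge1$ and $U$ bounded. Since $\sin^4$ has mean $3/8$,

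$$B=\frac{1+iU}A+o(1),\qquad A^2\Phi\simeq r:=\frac{3\pi A^2m}{N\omega^5}. \tag{12}$$

For bounded $r$ and $t\ll N$, Proposition 2 then gives

$$\mathcal O/\mathcal O_G=\sqrt{(1+iU)/\pi}\;P(U,r)+o(1). \tag{13}$$

For (i), use $(U,r)$ as coordinates for $(t,h)$ near a zero $(U_*,r_*)$ of $P$. The condition $m\ll N$ ensures that $\omega\to0$ and $t\ll N$. Equation (13) holds uniformly on any small circle around this zero. For large $N$, the function $\mathcal O/\mathcal O_G$ therefore winds around the origin on the circle and vanishes inside it. Shrinking the circle gives the stated values.

For (ii), Proposition 2 forces $I\to0$. By Lemma 3, $B$ is bounded and $\Phi$ is bounded away from zero. As $t\ll N$, the second fact requires $\ell\to\infty$, so $\omega\to0$ and $t\to\infty$.

The denominator of $B$ is bounded, so $D$, and hence $\sigma$, is bounded. Thus $t$ lies within $O(1)$ of some $m\pi/\omega$ with $m\ge1$. Equation (13) now implies $r\ge r_*-o(1)$, which gives both inequalities. ∎

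## IV. Analysis Based on the Observation Window

We can now describe the threshold of Eq. (2) for a window $T$ that depends on $N$.

**Theorem 3.** The threshold $h_0(N,T)$ exists for large $N$ and tends to $1$ if and only if

$$\ln N\ll T\ll N .$$

More precisely:

(a) If $\limsup T/\ln N<1$, there are no zeros for large $N$.

(b) If $T/\ln N\to\tau\in(1,\infty)$, then $h_0\to\frac12\big(1+\sqrt{1-\tau^{-2}}\big)$.

(c) If $\ln N\ll T\le N^\eta$, then

$$1-h_0\simeq\left[\frac{\ln(N/T^4)}{2T}\right]^2 .$$

(d) If $\ln N\ll T$ and $\limsup T/t_*<1$, then $h_0<1$ for large $N$, and $h_0\to1$.

(e) If $T\ll N$ and $T/t_*\to\tau\in(1,\infty]$, where $\tau^{5/4}$ is not an integer, then

$$h_0-1\simeq\frac{\pi^2}{4t_*^2}\Big\lfloor (T/t_*)^{5/4}\Big\rfloor^{2/5}.$$

In particular, for $N^{1/5}\ll T\ll N$,

$$h_0-1\simeq\frac A4\sqrt{\frac{3T}{r_*N}} .$$

(f) If $\liminf T/N>0$, then $\liminf h_0>1$.

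*Proof.* For $h\ge1$ and $t=O(N^{1/5})$, we have $\Phi\le Ct^5/N=O(1)$. Theorem 2(ii) therefore excludes zeros with $h\ge1$ in cases (a) to (d). In cases (a) to (c), Lemma 2 also excludes $1-N^{-2\eta}\le h\le1$. Theorem 1 governs the remaining fields.

For $h$ bounded away from $1$, Eq. (9) gives

$$t_\perp\simeq\frac{\ln N}{2\sqrt{h(1-h)}} .$$

This increases with $h$ and is at least $\ln N$. For $\mu\to0$, Eq. (9) gives $t_\perp\simeq\ln(N\mu^2)/2\sqrt\mu$, which decreases with $\mu$ and is much larger than $\ln N$. Comparing $t_\perp$ with $T$ yields (a), (b) and (c). In (c) the resulting $\mu$ is much larger than $N^{-2\eta}$, as required.

Part (d) follows by applying (c) to the window $\min(T,N^\eta)$ and using monotonicity.

For (e), let $M=(T/t_*)^{5/4}$ and note that $h-1\simeq\omega^2/4$ when $\omega\to0$.

- If $\tau$ is finite, Theorem 2(i) with $m=\lfloor M\rfloor$ gives the lower bound. Theorem 2(ii) gives the upper bound, since $\Phi$ is bounded.
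- If $\tau=\infty$, take $m=\lfloor(1-\epsilon)M\rfloor$ for the lower bound and let $\epsilon\to0$. For the upper bound it suffices to consider $\omega\ge\pi M^{1/5}/t_*$. There $\Phi\le CT/(N\omega^4)=O(1)$, so Theorem 2(ii) applies with $m\le(1+o(1))M$.

For (f), suppose that $h_0\le1+\epsilon_N$ along a subsequence, with $\epsilon_N\to0$. We may assume $\epsilon_N\ge N^{-1/4}$. By (e), the shorter window $T'=\epsilon_NN$ already has $h_0-1\asymp\sqrt{\epsilon_N}$. This contradicts monotonicity.

Finally, if $\ln N\ll T\ll N$, monotonicity bounds $h_0$ below by a threshold of type (c) and above by one of type (e). Both tend to $1$. Otherwise $T=O(\ln N)$ or $T\ge cN$ along a subsequence. Then (b) with monotonicity, or (f), rules out convergence to $1$. ∎

## V. Discussions and Conclusions

Dynamical orthogonality does witness the QPT of the LMG model, provided the observation time grows with the system. In a fixed window the zeros eventually disappear, so the extrapolation in Ref. [1] cannot be continued to $N=\infty$ at fixed $T$.

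This is compatible with the data of Ref. [1]. For $h_i=1.5$, $h=0.8$ and $N=400$, the formula $t_\perp=W/\lambda$ gives about $6.6$, inside the window used there. At the same field it passes $t=10$ near $N=10^4$. These values are only indicative, since our results are asymptotic.

Two senses of "witness" should be distinguished. The threshold locates the critical point for all $\ln N\ll T\ll N$. The stronger statement, that a zero certifies that the quench crossed the QPT, holds only until $t_*\propto N^{1/5}$. At that time $h_0$ moves into the paramagnetic phase by an amount proportional to $N^{-2/5}$, and it then takes one step for each further revival that fits in the window.

These scales differ from the equilibrium scales $N^{1/3}$ and $N^{-2/3}$, which govern small quenches near the critical point [4]. They also differ from the $N^{1/4}$ time scale of critical quenches [14]. They follow from requiring the quartic phase in Eq. (12) to be of order one after a single revival.

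We have not optimized $\eta$. For windows between $N^\eta$ and $t_*$ we have shown that $h_0\to1$ from below, but we have not obtained the precise rate. Nonzero anisotropy and ferromagnetic initial states are not treated.

## Appendix A - The Effective Hamiltonian

We prove Lemma 1. The only nonzero matrix elements of Eq. (1) are $\langle n|H|n\rangle=e_n$ and $\langle n+2|H|n\rangle=\langle n|H|n+2\rangle=-c_n$, where

$$e_n=(2h-1)\Big(n+\frac12\Big)+\frac{n^2+1/4}N,\qquad c_n=\frac{\sqrt{(n+1)(n+2)(N-n)(N-n-1)}}{2N}.$$

Expanding Eq. (3) in ladder operators shows that $H_{\rm eff}$ has the same matrix elements, except that $\sqrt{(N-n)(N-n-1)}$ is replaced by $N-n-\frac12$. On states with $n\le3N/4$, the two operators therefore differ by $O(1/N)$ in norm. On all states with $n\le N$, they differ by $O(N)$.

Let $\varphi_N$ be the projection of $\varphi$ onto $n\le N$. The Hermite coefficients of $\varphi$ decay exponentially, so $\varphi-\varphi_N$ is exponentially small.

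**Initial state.** The inequality $S_x^2\le\mathbf S^2-S_z^2$ gives $H(h_i)\ge2(h_i-1)n-C$. Normalized eigenvectors with bounded eigenvalues thus have bounded $\langle n\rangle$ and form a precompact set.

Since the matrix elements converge, each limit point is an eigenvector of $H_2(h_i)$. That operator has the simple ground state $\varphi$, with energy $E_0$ and gap $\omega_i>0$. Orthogonal eigenvectors have orthogonal limits. Hence, for large $N$, at most one eigenvalue of $H(h_i)$ lies below $E_0+\omega_i/2$.

Also $\|(H(h_i)-E_0)\varphi_N\|=O(1/N)$. The spectral theorem gives $\|\psi_0-\varphi\|=O(1/N)$, after a choice of phase.

**Evolution.** For $n\ge2N/3$ and $h\ge\frac12$,

$$e_n-c_n-c_{n-2}=2n\Big(\frac nN-1+h\Big)+O(1)\ge\frac{2N}9-O(1),$$

while $c_n+c_{n-2}\le N/4+O(1)$. An eigenvector $u$ with eigenvalue at most $N/9$ therefore satisfies

$$|u_n|\le\tfrac34\max(|u_{n-2}|,|u_{n+2}|),\qquad n\ge2N/3 .$$

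By iteration, it is exponentially small in $N$ for $n\ge3N/4$.

The matrix elements of $H$ are $O(n+1)$, so $\|H^3\varphi_N\|=O(1)$. The component of $\varphi_N$ with energy above $N/9$ thus has norm $O(N^{-3})$.

It follows that, at all times, the part of $e^{-iHt}\varphi_N$ with $n\ge3N/4$ has norm $O(N^{-3})$. Hence $\|(H_{\rm eff}-H)e^{-iHt}\varphi_N\|=O(1/N)$, and Duhamel's inequality proves the lemma. ∎

## Appendix B - Return Along the Separatrix

We prove Proposition 1 by joining a Gaussian near the saddle to a Maslov integral [15] near the turning point.

Write $\tilde O(\hbar)$ for a quantity bounded by $C\hbar a^k$, with $C$ and $k$ independent of $N$, $h$, $t$ and $\eta$. Note that $a$ is bounded below, $a\le N^\eta$ and $\hbar\le N^{3\eta-1}$. We fix $\eta$ so small that the finitely many such errors below, multiplied by $\ln N$, are $O(N^{-3/4})$. All auxiliary functions are smooth uniformly in $g\in[0,2]$.

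**Rescaling.** Put $x=\sqrt{N\mu}\,q$, $y=q^2/2$ and $\hat P=-i\hbar\partial_q$. Then $H_{\rm eff}=(\lambda/\hbar)\mathcal H$, where

$$\mathcal H=\tfrac12\hat P(1+gy)\hat P-y+y^2,\qquad \varphi=(a/\pi\hbar)^{1/4}e^{-aq^2/2\hbar}.$$

Let $\psi(\theta)=e^{-i\theta\mathcal H/\hbar}\varphi$. Since $\mathcal H$ and $\varphi$ are real,

$$\langle\varphi|e^{-iH_{\rm eff}t}|\varphi\rangle=\int\psi(q,\lambda t/2)^2\,dq. \tag{B1}$$

We therefore only need $0\le\theta\le(W+1)/2$.

Let $v$ be the momentum conjugate to $y$, so that the momentum conjugate to $q$ is $qv$. The classical Hamiltonian is $y(v^2-1)+y^2(1+gv^2)$. Its separatrix, parametrized by the flow time $s$, is

$$y=Y(v)=\frac{1-v^2}{1+gv^2},\qquad v=-\tanh s .$$

The outgoing branch is $s<0$. On it define

$$S(q)=\int_0^yv\,dy',\qquad \xi(q)=\frac{2q}{\sqrt{1+gy}+\sqrt{1-y}} .$$

Then $\xi=q_0e^s$ for $q>0$. Moreover $\xi=q+O(q^3)$ and $S=\xi^2/2+O(\xi^4)$.

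**Near the saddle.** With $d(\theta)$ and $\beta(\theta)$ as in Eq. (7), the Gaussian

$$\chi(\xi,\theta)=(a/\pi\hbar)^{1/4}d^{-1/2}e^{i\beta\xi^2/2\hbar}$$

solves

$$i\partial_\theta\chi=-i\big(\xi\partial_\xi+\tfrac12\big)\chi-\tfrac\hbar2\partial_\xi^2\chi. \tag{B2}$$

Since $|\beta|/\operatorname{Im}\beta\le(1+a^2)/a$, we have $\|(\xi\partial_\xi)^j\chi\|\le C_ja^j$. Set

$$\psi_{\rm out}=e^{iS/\hbar}\,\xi'(q)^{1/2}\chi(\xi(q),\theta).$$

Under this substitution $\mathcal H/\hbar$ becomes

$$-i\big(\xi\partial_\xi+\tfrac12\big)-\tfrac\hbar2\big(\partial_\xi \mathcal M\partial_\xi+V\big),$$

where $\mathcal M=(1+gy)\xi'^2=1+O(\xi^2)$ is smooth and even, and $V$ is smooth. Away from the turning point, the difference from Eq. (B2) is $\hbar$ times a combination of $1$, $\xi\partial_\xi$ and $(\xi\partial_\xi)^2$ with bounded coefficients. The residual of $\psi_{\rm out}$ is thus $\tilde O(\hbar)$ in norm there, uniformly down to $\theta=0$.

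Define, for all real $s$,

$$f(s,\theta)=(q_0e^s)^{1/2}\chi(q_0e^s,\theta).$$

Then $\psi_{\rm out}=e^{iS/\hbar}f\,|ds/dq|^{1/2}$. On compact $s$ intervals, $\|f\|_{C^j}\le C_ja^j$. By Eq. (B2), $(\partial_\theta+\partial_s)f=\tilde O(\hbar)$ there, together with its $s$ derivatives.

Also $|f|\le C(Xe^{2s})^{1/4}\exp(-Xe^{2s}/2)$, and $X\ge\frac18\ln N$ as shown after Eq. (10). Hence $f$ and its derivatives are $\tilde O(\hbar)$ for $s\ge3$.

**Through the turning point.** Let $\Sigma(v)=\int_0^vY(v')dv'$. This function is odd, and $2\Sigma(1)/\hbar=\mathcal S$. For smooth $F(s)$ supported in $[-6,4]$, define

$$\mathcal KF=|q|^{1/2}\zeta_2(y)\frac{e^{i\mathcal S/2-i\pi/4}}{\sqrt{2\pi\hbar}}\int e^{i[vy-\Sigma(v)]/\hbar}F(s(v))\Big|\frac{ds}{dv}\Big|^{1/2}dv .$$

Here $\zeta_2\in C_c^\infty(0,\infty)$ equals $1$ near the values of $y$ attained for $s\in[-6,4]$. Where $\zeta_2\neq1$ the phase is nonstationary, so this cutoff produces errors smaller than any power of $\hbar$.

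We need three properties. Their errors involve finitely many derivatives of $F$ and $G$.

1. $\mathcal H\mathcal KF=-i\hbar\,\mathcal KF'+O(\hbar^2)$.

   With $\hat P_y=-i\hbar\partial_y$, the operator $|q|^{-1/2}\mathcal H|q|^{1/2}$ equals $\hat P_y\,y(1+gy)\hat P_y-y+y^2$, plus $\hbar^2$ times a function smooth for $y>0$. Under the integral, $\hat P_y$ acts as $v$, and $y$ acts on the amplitude as $Y(v)+i\hbar\partial_v$. The term of order $\hbar^0$ vanishes on the separatrix. The term of order $\hbar$ is $-i\hbar(\dot v\partial_v+\frac12\partial_v\dot v)$, which acts on $F$ as $-i\hbar\partial_s$.

2. If $F$ is supported in $[-6,-4]$, then $\mathcal KF=e^{iS/\hbar}F\,|ds/dq|^{1/2}+O(\hbar)$.

   This is stationary phase. The stationary point is $Y(v)=y$, the second derivative is $-Y'(v)>0$, and the stationary value is $S-\Sigma(1)$.

3. $\int\mathcal KF\,\mathcal KG\,dq=-2ie^{i\mathcal S}\int F(s)G(-s)\,ds+O(\hbar)$.

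   This is Parseval's identity, using that $\Sigma(v)$ and $s(v)$ are odd. The factor $2$ counts the two signs of $q$.

**Joining the pieces.** Choose smooth cutoffs as follows: $\zeta_0(s)$ equals $1$ for $s\le-6$ and $0$ for $s\ge-5$, while $\zeta_1(s)$ equals $1$ for $s\le3$ and $0$ for $s\ge4$. Set

$$\Psi=\zeta_0\psi_{\rm out}+\mathcal K\big[(1-\zeta_0)\zeta_1f\big],$$

where $\zeta_0$ in the first term is viewed as an even function of $q$ along the outgoing branch.

Apply $i\partial_\theta-\mathcal H/\hbar$. The first term gives $i\zeta_0'\psi_{\rm out}+\tilde O(\hbar)$. By property 1 and the smallness of $f$ for $s\ge3$, the second gives $-i\mathcal K[\zeta_0'f]+\tilde O(\hbar)$. These cancel up to $\tilde O(\hbar)$ by property 2.

The expansions of $S$ and $\xi$ at the origin give $\|\Psi(0)-\varphi\|=\tilde O(\hbar)$. Duhamel's inequality therefore yields

$$\|\psi-\Psi\|=(1+\theta)\,\tilde O(\hbar).$$

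**The overlap.** Inserting $\Psi$ in Eq. (B1) produces three terms.

The square of the first piece gives

$$(a/\pi\hbar)^{1/2}d^{-1}\int\zeta_0^2\,e^{i(2S+\beta\xi^2)/\hbar}d\xi .$$

We have $\operatorname{Im}\beta>0$ and $|\beta|\le e^{-\theta}/\sinh\theta$. Choose $C_0$ large enough that, for $2\theta\ge C_0$, the phase has a single, uniformly nondegenerate stationary point at $\xi=0$. Stationary phase for a phase with nonnegative imaginary part [16] gives

$$\frac1d\sqrt{\frac{a}{-i(1+\beta)}}+\tilde O(\hbar)=\mathcal O_\lambda+\tilde O(\hbar).$$

In the cross term, the support of $\zeta_0$ corresponds to $|s|\ge5$. It therefore meets only the outgoing part of the second piece, with $-6\le s\le-5$. By property 2 the integrand has the nonstationary phase $2S/\hbar$, so this term is $\tilde O(\hbar)$.

For the square of the second piece we use property 3. The cutoffs equal $1$ for $|s|\le3$, and $f(s)f(-s)$ is negligible elsewhere. Up to $\tilde O(\hbar)$, the result is

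$$-2ie^{i\mathcal S}q_0\sqrt{\frac a{\pi\hbar}}\,\frac1d\int_{-\infty}^\infty e^{-Z\cosh2s}ds=-2ie^{i\mathcal S}q_0\sqrt{\frac a{\pi\hbar}}\,\frac{\mathrm K_0(Z)}d=\mathcal O_\lambda R .$$

Since $t=O(N^\eta\ln N)$, the error in Lemma 1 is also $O(N^{-3/4})$. This proves Eq. (8). ∎
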